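\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cond}{\overset{d}{\to}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cs}{C([0,1])}
\newcommand{\nrm}[1]{\lVert #1\rVert_\infty}
\newcommand{\M}{\mathcal M}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Selfnormalization in the supremum norm for arbitrary extremal sets,
with no loss of power at a unique extremum}
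\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bastian (2026) obtained a selfnormalized test for relevant changes in the
supremum norm when the mean contrast has finitely many nondegenerate extrema or
a regular plateau. We construct a nonrandomized statistic with the same pivotal
limit for every nonzero continuous contrast. Of the errors we require only a
weak invariance principle and a nondegenerate long-run variance. The test holds
its level uniformly over the whole null hypothesis and is uniformly consistent
at rate $n^{-1/2}$. Whenever the extremum is unique, it is asymptotically
equivalent to the selfnormalized test that knows its location and sign. With
several extrema, its local power can be brought arbitrarily close to that of the
best projection, provided that projection is nondegenerate. The distinction
between the two cases is unavoidable: a test that is exact for all contrasts can
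be equivalent to a projection test only on a nowhere dense set of contrasts with
several extrema. The main tool is a monotone random map which converts one
unknown distribution exactly into another, and which is the identity when no
conversion is needed.
\end{abstract}

\section{Introduction}

Selfnormalization divides an estimator by a random quantity whose limit is
proportional to the unknown long-run standard deviation. The scale cancels and a
tabulated distribution remains; see \cite{shao}, and \cite{shaozhang} for change
points. \cite{dkv} used this idea to test whether a change in a functional time
series exceeds a given size in the $L^2$ norm. Their argument relies on the
differentiability of the squared norm.

The supremum norm is often easier to interpret, but it is only directionally
differentiable \citep{carcamo}. Let $d\in\Cs$ be the difference of the mean
functions before and after a break, let $M=\nrm d$, and consider
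\begin{equation}\label{eq:hyp}
H_0(\Delta):M\le\Delta\qquad\text{versus}\qquad H_1(\Delta):M>\Delta
\end{equation}
for some $\Delta>0$. The limit of the plug-in estimator of $M$ is the maximum of
a Gaussian process over the extremal set $\mathcal E(d)=\{t:|d(t)|=M\}$.
\cite{dka} approximate this law by a block bootstrap on an estimate of
$\mathcal E(d)$.

The first selfnormalized test for \eqref{eq:hyp} is due to \cite{bastian}, and
it is the closest earlier work. It replaces the norm by a combination of three
soft maxima whose leading biases cancel. Theorem 2.7 of that paper gives a
pivotal limit in two situations. Either $d\in C^4$ has finitely many interior
extrema with nonzero curvature, or $\mathcal E(d)$ has positive measure and the
volume of the near-extremal sets obeys a power law. In both cases the smoothing
parameter must grow fast enough for the geometry at hand. These restrictions
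matter: Proposition~\ref{prop:counter} gives a $C^\infty$ contrast with a single
extremum at which that test rejects a true hypothesis with probability tending
to one.

Related difficulties are known elsewhere. Nondifferentiable functionals admit no
regular estimators \citep{hirano}. For optimal treatment values, normal limits
have been obtained by sequential estimation \citep{luedtke} and by soft maxima
\citep{whitehouse}. For time series, \cite{zhangshao} reduce a functional
parameter to a scalar by selecting a direction on one part of the sample and
selfnormalizing on the rest. Splitting gives a pivot, but the first part is lost
for inference.

Our aim is to remove all conditions on the shape of $d$ without such a loss. We
do not try to make the estimator of $M$ asymptotically linear. We accept a
nonlinear limit and transform it into an exactly normal one. The transformation
is computed from orthogonal contrasts of the partial sums, which are
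asymptotically independent copies of the estimation error, as in \cite{mueller}.
An invariance principle controls only finitely many of these copies, so the
unknown distribution cannot simply be estimated from them. We use inverse
binomial sampling \citep{haldane} instead, in the spirit of sequential Monte
Carlo tests \citep{besag} and Bernoulli factories \citep{keane}. A related
simulation problem, for independent sample streams on a countable alphabet, is
studied in \cite{retained}.

Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item We obtain the pivotal limit of \cite{bastian} for every nonzero continuous
contrast, without external randomization. Level and $\sqrt n$-consistency hold
uniformly over $\Cs$.
\item At every contrast with a unique extremum, the statistic is asymptotically
equivalent to the oracle statistic. With several extrema we approach the power
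of the projection of smallest variance, which the soft maximum does not select
in general.
\item We show that the equivalence in (ii) cannot be extended to contrasts with
several extrema, apart from a nowhere dense set. In particular, no test that
agrees asymptotically with that of \cite{bastian} under its assumptions is exact
for all contrasts.
\end{enumerate}

\section{Methodology}

We observe $X_1,\dots,X_n\in\Cs$ with
\[
X_i=\mu_1+\epsilon_i\quad(i\le k_0),\qquad X_i=\mu_2+\epsilon_i\quad(i>k_0),
\]
where $k_0=\lfloor n\tau_0\rfloor$ and $\tau_0\in(0,1)$. Put $d=\mu_1-\mu_2$ and
$\tau_n=k_0/n$. The errors may form a triangular array, and their law does not
depend on the means. Let $\mathbb X_n(r)$ and $\mathbb U_n(r)$, $r\in[0,1]$, be
the linear interpolations of $\sum_{i\le nr}X_i$ and
$n^{-1/2}\sum_{i\le nr}\epsilon_i$. The CUSUM process is
$\widehat U_n(r)=n^{-1}\{\mathbb X_n(r)-r\mathbb X_n(1)\}$. Let $\widehat\tau_n$
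be the smallest maximizer of $\nrm{\widehat U_n(r)}$ over
$r\in\{1/n,\dots,1-1/n\}$, let $\widehat{\mathcal C}_n$ be the maximum, and set
\[
\widehat d_n=\frac{\mathbb X_n(\widehat\tau_n)}{n\widehat\tau_n}
-\frac{\mathbb X_n(1)-\mathbb X_n(\widehat\tau_n)}{n(1-\widehat\tau_n)},
\qquad \widehat N=n\widehat\tau_n(1-\widehat\tau_n).
\]

Let $\M$ be the unit ball of the dual space $\Cs^*$. We equip it with the norm
\[
\rho(\ell)=\Big\{\sum_{i\ge0}2^{-i}\ell(t\mapsto t^i)^2\Big\}^{1/2},
\]
which induces the weak$^*$ topology on $\M$. Thus $\M$ is compact, $\rho^2$ is
strictly convex, and $(\ell,f)\mapsto\ell(f)$ is continuous on $\M\times\Cs$.
Diameters and Hausdorff distances refer to $\rho$. For $d\ne0$ the set
\[
\partial(d)=\{\ell\in\M:\ell(d)=\nrm d\}
\]
consists of the functionals $f\mapsto\int\sgn(d)f\,d\nu$, where $\nu$ is a
probability measure on $\mathcal E(d)$. It is a singleton exactly when the
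extremum is unique. Otherwise we call $d$ a \emph{tie}.

\begin{assumptions}\label{ass}
~
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=3.2em]
\item $\mathbb U_n\cond\mathbb B$ in $C([0,1];\Cs)$, where $\mathbb B$ is a
centered $\Cs$-valued Brownian motion.
\item The sequence $\beta_n$ used below satisfies $\beta_n\to\infty$ and
$\beta_n=o(\sqrt n)$.
\item $\E\{\mathbb B(1)(t)^2\}>0$ for at least one $t\in\mathcal E(d)$.
\end{enumerate}
\end{assumptions}

We write $G=\mathbb B(1)$ and
\[
\sigma^2(\ell)=\E\{\ell(G)^2\},\qquad \sigma(t)=\sigma(\delta_t),\qquad
\sigma_*(d)=\min_{\ell\in\partial(d)}\sigma(\ell).
\]
Conditions (A1) and (A2) are also imposed by \cite{bastian}. Condition (A3)
follows from the nondegeneracy assumption made there, because the derivatives of
the soft maximum at $d$ accumulate in $\partial(d)$. We need no assumption on
$\widehat\tau_n$, since the required rate follows from (A1) by
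Lemma~\ref{lem:copies}. We also need no lower bound on the growth of $\beta_n$.

The target distribution is
\[
\mathcal T_\tau=\frac{Z}{D_\tau},\qquad
D_\tau^2=\tau^2\int_0^1\mathbb B^0_1(u)^2\,du+(1-\tau)^2\int_0^1\mathbb B^0_2(u)^2\,du,
\]
where $Z\sim N(0,1)$ and the standard Brownian bridges
$\mathbb B_1^0,\mathbb B_2^0$ are independent. Let $\Phi$ be the distribution
function of $Z$. The distribution function $x\mapsto\E\Phi(xD_\tau)$ of
$\mathcal T_\tau$ is strictly increasing and jointly continuous in $(x,\tau)$.
Hence its quantile $q_{1-\alpha}(\tau)$ is continuous in $\tau$.

We first show that the soft maximum does not suffice. The test of \cite{bastian}
is based on $\mathcal L_{\beta_n}(\widehat d_n)$, where
\[
\mathcal L_\beta=\sum_{i=1}^3a_i\Psi_{c_i\beta},\qquad
\Psi_\beta(f)=\frac1\beta\log\int_0^1\{e^{\beta f(t)}+e^{-\beta f(t)}\}\,dt.
\]
The constants satisfy $1=c_1<c_2<c_3$, $a_3>0$, $\sum a_i=1$ and
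$\sum a_i/c_i=\sum a_i\log(c_i)/c_i=0$. The recommended choice is
$\beta_n=n^{1/3}$.

\begin{prop}[Failure at a flat extremum]\label{prop:counter}
Let \textnormal{(A1)} hold, $\beta_n=n^{1/3}$ and
$d(t)=\Delta\{1-\exp(-1/|2t-1|)\}$, with $d(1/2)=\Delta$. Then $M=\Delta$, but
the bias-corrected test of \cite{bastian} rejects $H_0(\Delta)$ with probability
tending to one.
\end{prop}

\subsection{An estimator without smoothing bias}\label{sec:est}

For $0\le a<b\le1$ and $u\in[0,1]$ define the bridge
\[
B_n^{a,b}(u)=\frac{\mathbb X_n(a+u(b-a))-(1-u)\mathbb X_n(a)-u\mathbb X_n(b)}{\sqrt{n(b-a)}}.
\]
We use three of these. The bridges $B_n^L=B_n^{\widehat\tau_n/2,\widehat\tau_n}$
and $B_n^R=B_n^{\widehat\tau_n,1}$ give the selfnormalizer
\[
\widehat D_n(\ell)^2=\widehat\tau_n^2\int_0^1\ell(B_n^L(u))^2\,du
+(1-\widehat\tau_n)^2\int_0^1\ell(B_n^R(u))^2\,du .
\]
The third gives the contrasts
\[
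G_{n,j}=\int_0^1\psi_j(u)\,dB_n^{0,\widehat\tau_n/2}(u),\qquad j\ge1,
\]
where $\psi_1,\psi_2,\dots$ are the nonconstant orthonormal Haar functions. Each
$G_{n,j}$ is a linear combination of three values of the bridge. These
observable contrasts imitate the unobservable error
$G_{n,0}=\sqrt{\widehat N}(\widehat d_n-d)$.

Fix an integer $K\ge1$. Following the estimation of extremal sets in \cite{dka},
but in the dual ball, put
\[
\widehat E_n=\{\ell\in\M:\ell(\widehat d_n)\ge\nrm{\widehat d_n}-1/\beta_n\}.
\]
For $f\in\Cs$ define
\begin{equation}\label{eq:objects}
\begin{aligned}
\widehat\Pi_n(\ell)&=\rho(\ell)^2+\sum_{j=1}^K\ell(G_{n,j})^2,\\
\widehat\Lambda_n(f)&=\max_{\ell\in\widehat E_n}\{\ell(f)-\widehat\Pi_n(\ell)\}
+\min_{\ell\in\widehat E_n}\widehat\Pi_n(\ell),\\
\widehat\xi_n(f)&=\frac{\diam\widehat E_n}{K}\int_0^1G_{n,K+1}(t)f(t)\,dt,\\
\widehat\ell_n&=\operatorname*{arg\,min}_{\ell\in\widehat E_n}\widehat\Pi_n(\ell)+\widehat\xi_n .
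\end{aligned}
\end{equation}
The minimizer is unique by strict convexity. The penalty $\widehat\Pi_n$ favors
functionals of small variance. The term $\widehat\xi_n$ rules out degenerate
limits at ties, and it vanishes asymptotically at a unique extremum. Our basic
statistic is
\[
Y_n(\Delta)=\widehat\Lambda_n\big(\sqrt{\widehat N}\,\widehat d_n\big)
-\sqrt{\widehat N}\,\Delta+\widehat\xi_n(G_{n,K+2}).
\]
For every fixed $d\neq0$ we will see that $Y_n(M)=S_{n,0}+o_p(1)$, where
\begin{equation}\label{eq:S0}
S_{n,0}=\widehat\Lambda_n(G_{n,0})+\widehat\xi_n(G_{n,K+2}).
\end{equation}
So there is no deterministic bias to remove. At a tie, however, $S_{n,0}$ need
not be asymptotically normal. What we do have are the pairs
\begin{equation}\label{eq:pairs}
S_{n,j}=\widehat\Lambda_n(G_{n,K+2j+1})+\widehat\xi_n(G_{n,K+2j+2}),\qquad
S'_{n,j}=\widehat\ell_n(G_{n,K+2j+1}),
\end{equation}
for $j\ge1$. The first coordinate imitates $S_{n,0}$. The second has the normal
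law that we would like $S_{n,0}$ to have.

\subsection{Correcting the distribution}\label{sec:transport}

Let $\omega=(S_j,S_j')_{j\ge1}$ be a sequence in $\R^2$. We read it from left to
right and never reuse a pair. By the \emph{midpoint} of an interval $(a,b)$,
$-\infty\le a<b\le\infty$, we mean $\Phi^{-1}\{(\Phi(a)+\Phi(b))/2\}$.

Consider two open intervals $I=(a,b)$ and $J$, with midpoints $c$ and $c'$. A
\emph{trial} reads pairs until both a value $S_j\in I$ and a value $S'_j\in J$
have appeared, not necessarily in the same pair. Let $A$ be the event that the
first such $S$-value exceeds $c$. Let $A'$ be the event that the first such
$S'$-value exceeds $c'$. We \emph{split} $(I,J)$ as follows.
\begin{enumerate}[label=(S\arabic*),leftmargin=3.2em]
\item Run trials until $A\cap A'$ has occurred twice. Let $m_1$ be the number of
these trials in which $A\setminus A'$ occurred. Read on until $m_1$ values
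$S_j\in(c,b)$ have appeared. Let $x_1$ be the largest of them, with $x_1=c$ if
$m_1=0$.
\item Run new trials until the complement of $A'$ has occurred twice. Let $m_2$
be the number of these trials in which $A'\setminus A$ occurred. Read on until
$m_2$ values $S_j\in(a,x_1)$ have appeared. Let $x_2$ be the smallest of them,
with $x_2=x_1$ if $m_2=0$.
\item Cut $I$ at $x_2$ and $J$ at $c'$. Pair the two left parts and the two
right parts.
\end{enumerate}
Level $0$ is the pair $(\R,\R)$. Level $k+1$ is obtained by splitting the $2^k$
pairs of level $k$ from left to right. Let $R^{(k)}$ be the increasing
homeomorphism of $\overline\R=[-\infty,\infty]$ that maps each $I$ of level $k$
onto its partner $J$, with $\Phi\circ R^{(k)}\circ\Phi^{-1}$ affine on
$\Phi(I)$. We compare maps in the metric
$\operatorname{dist}(R,\widetilde R)=\sup_x|\Phi(R(x))-\Phi(\widetilde R(x))|$.
The sets $\Phi(J)$ of level $k$ are the dyadic intervals of length $2^{-k}$, so
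\begin{equation}\label{eq:cauchy}
\operatorname{dist}(R^{(k')},R^{(k)})\le2^{-k},\qquad k'\ge k .
\end{equation}
For $n\le\infty$ let $R_n(\cdot\,;\omega)=R^{(k)}$, where $k$ is the last level
completed with at most $n$ pairs. If $n=\infty$ and all levels are completed, we
take the limit of the $R^{(k)}$. Write $R=R_\infty$. All these maps are
continuous and nondecreasing, and they fix $\pm\infty$.

We call a law $Q$ on $\R^2$ \emph{admissible} if its marginals $F,F'$ have no
atoms and have support $\R$, and if $Q$ either has support $\R^2$ or is
concentrated on the diagonal.

\begin{lemma}[Exact monotone transport]\label{lem:transport}
Let the pairs in $\omega$ be independent with admissible law $Q$, and let
$S_0\sim F$ be independent of $\omega$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $R(S_0;\omega)\sim F'$.
\item If $Q$ is concentrated on the diagonal, then $R(\cdot\,;\omega)$ is almost
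surely the identity.
\item Almost every $\omega$ has the following property. If $\omega_m\to\omega$
coordinatewise and $n_m\to\infty$, with $n_m=\infty$ allowed, then
\[
\operatorname{dist}\big(R_{n_m}(\cdot\,;\omega_m),R(\cdot\,;\omega)\big)\to0 .
\]
\end{enumerate}
\end{lemma}

Parts (a), (b) and (c) are responsible for exactness, for the absence of a power
loss, and for the sufficiency of (A1), respectively.

\subsection{The selfnormalized test}

Let $\widehat R_n=R_n(\cdot\,;\omega_n)$, where $\omega_n$ is the sequence
\eqref{eq:pairs}. We define
\begin{equation}\label{eq:T}
T_n(\Delta)=\frac{\widehat R_n\{Y_n(\Delta)\}}{\widehat D_n(\widehat\ell_n)} .
\end{equation}
If the denominator vanishes or $\widehat{\mathcal C}_n\le1/\beta_n$, we put
$T_n(\Delta)=-\infty$ instead. The statistic is a function of the data alone, it
is nonincreasing in $\Delta$, and it depends on the means only through $d$. For
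$\alpha\in(0,1/2)$ write
\begin{align*}
\pi_n(d)&=\Pr_d\{T_n(\Delta)>q_{1-\alpha}(\widehat\tau_n)\},\\
p(h,s)&=\Pr\Big\{\frac{Z+h\sqrt{\tau_0(1-\tau_0)}/s}{D_{\tau_0}}>q_{1-\alpha}(\tau_0)\Big\}.
\end{align*}
Thus $p(h,s)$ is the local power of the scalar selfnormalized test when the
long-run standard deviation is $s$. For $\nrm d=\Delta$ we denote the radial
local alternatives by $d_{n,h}=\{1+h/(\Delta\sqrt n)\}d$.

\begin{theo}[Selfnormalized limit for every contrast]\label{theo:main}
Suppose that \textnormal{(A1)} and \textnormal{(A2)} hold, and fix $K\ge1$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \emph{Exactness.} For every $d\in\Cs\setminus\{0\}$ satisfying
\textnormal{(A3)},
\[
T_n(M)\cond\mathcal T_{\tau_0},\qquad
\lim_n\pi_n(d)=\begin{cases}0,&M<\Delta,\\ \alpha,&M=\Delta,\\ 1,&M>\Delta.\end{cases}
\]
Moreover $\pi_n(0)\to0$.
\item \emph{Uniformity.} If $\sigma(t)>0$ for all $t$, then
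\[
\sup_{d\in\Cs}\Pr_d\{T_n(\nrm d)>q_{1-\alpha}(\widehat\tau_n)\}\to\alpha .
\]
Further, for every sequence $h_n\to\infty$,
\[
\sup_{\nrm d\le\Delta}\pi_n(d)\to\alpha,\qquad
\inf_{\nrm d\ge\Delta+h_n/\sqrt n}\pi_n(d)\to1 .
\]
\item \emph{No loss at a unique extremum.} Let $\mathcal E(d)=\{t_0\}$,
$\sigma(t_0)>0$ and $\ell_0=\sgn(d(t_0))\delta_{t_0}$. Under any contrasts
$d_n\to d$ in $\Cs$ with $\sqrt n(\nrm{d_n}-\Delta)\to h\in\R$,
\[
T_n(\Delta)=\frac{\sqrt{\widehat N}\{\ell_0(\widehat d_n-d_n)+\nrm{d_n}-\Delta\}}
{\widehat D_n(\ell_0)}+o_p(1),
\]
and $\pi_n(d_n)\to p(h,\sigma(t_0))$.
\item \emph{Arbitrarily small loss at ties.} If $\nrm d=\Delta$ and
$\sigma_*(d)>0$, then for every $h\in\R$,
\[
\lim_{K\to\infty}\lim_{n\to\infty}\pi_n(d_{n,h})=p(h,\sigma_*(d)).
\]
\end{enumerate}
\end{theo}

\begin{rem}[Comparison, confidence sets and scope]
~
\begin{itemize}
\item[(1)] For $d_n=d_{n,h}$ the numerator in part (3) equals
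$\sqrt{\widehat N}\{\ell_0(\widehat d_n)-\Delta\}$. This is the full-sample
statistic of someone who knows the location and sign of the extremum.
\item[(2)] Under its geometric conditions, the test of \cite{bastian} has local
power $p(h,\sigma(\ell))$, where $\ell\in\partial(d)$ is determined by the
curvatures or by Lebesgue measure on the plateau (Corollary 4.2 there). At a
unique extremum we obtain the same value. At a tie with $\sigma_*(d)>0$, and for
$h>0$, the limit in part (4) is at least as large. It is strictly larger unless
$\ell$ happens to minimize the variance. For a fixed $K$ we claim no ordering at
ties.
\item[(3)] By part (1), the interval
$\{\Delta:|T_n(\Delta)|\le q_{1-\alpha/2}(\widehat\tau_n)\}$ covers $M$ with
asymptotic probability $1-\alpha$. By part (2), the corresponding lower
confidence bound is uniformly valid.
\item[(4)] The results are asymptotic, and we make no claim about small samples.
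The map $\widehat R_n$ needs many contrasts before it resolves the tails, and at
ties these contrasts add noise to the decision.
\end{itemize}
\end{rem}

\subsection{What is impossible at ties}

We now show that part (4) cannot be strengthened to an equivalence as in part
(3). This holds even if the error distribution and the break are known. Let the
$\epsilon_i$ be independent copies of $G(t)=Z+W(t)$, where $W$ is a standard
Brownian motion independent of $Z$. Let $\mu_1=(1-\tau_n)d$ and
$\mu_2=-\tau_nd$. The Cameron--Martin space $\mathbb H$ of $G$ is the Sobolev
space with squared norm $f(0)^2+\int_0^1f'(t)^2\,dt$. We give the boundary
\[
\mathcal S=\{d\in\mathbb H:\nrm d=\Delta\}
\]
the metric of $\mathbb H$. In this model $\sigma(\ell)>0$ for all $\ell\ne0$.

Let $\widetilde d_n$ be the difference of the two true segment means, and let
$N=n\tau_n(1-\tau_n)$. We call a sequence of possibly randomized tests
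$\varphi_n$ \emph{linear at} $d\in\mathcal S$ if
\begin{equation}\label{eq:linear}
\varphi_n-\mathbf 1\{\sqrt N\,\ell(\widetilde d_n-d)>\kappa_n\}\to0
\quad\text{in probability under }d,
\end{equation}
for some $\ell\in\partial(d)$ and some tight sequence $\kappa_n$ of functions of
the residuals from the two segment means. This covers projection tests with a
selfnormalized or a deterministic critical value.

\begin{theo}[Linearity at ties excludes exactness]\label{theo:imp}
In this model the following statements hold for any sequence of tests
$\varphi_n$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Suppose that $\limsup_n\sup_{\nrm d\le\Delta}\E_d\varphi_n\le\alpha$. Then
for $d\in\mathcal S$ and $h>0$,
\[
\limsup_n\E_{d_{n,h}}\varphi_n\le
\Phi\Big(\frac{h\sqrt{\tau_0(1-\tau_0)}}{\sigma_*(d)}-\Phi^{-1}(1-\alpha)\Big).
\]
If the power converges to this bound, then $\varphi_n$ is linear at $d$.
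\item Let $\mathcal N\subset\mathcal S$ be the set of ties at which $\varphi_n$
is linear, and let $\mathcal O$ be the interior of its closure. For every $d$ in
a dense $G_\delta$ subset of $\mathcal O$, there is a subsequence along which
$\E_{d_{n,h}}\varphi_n\to0$ for all $h\ge0$. Consequently, if
$\E_d\varphi_n\to\alpha$ for all $d\in\mathcal S$, then $\mathcal N$ is nowhere
dense.
\item The $C^\infty$ functions with exactly two extrema, both interior and of
nonzero curvature, are dense in $\mathcal S$. Suppose that at each of them
$\varphi_n$ differs by $o_p(1)$ from the bias-corrected test of \cite{bastian},
with $n^{1/4}\ll\beta_n\ll n^{1/2}$. Then $\mathcal O=\mathcal S$.
\end{enumerate}
\end{theo}

Part (1) shows that the noncentrality in Theorem~\ref{theo:main}(4) is the
optimal one. Parts (1) and (2) together show that a uniformly valid and exact
test attains the Gaussian power bound at most on a nowhere dense set of ties. By
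part (3), the soft maximum test cannot be made exact everywhere by changing it
only where its assumptions fail. For earlier uses of Baire's theorem in
asymptotic statistics see \cite{putter}.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:transport}}

\begin{proof}
Every stage of the procedure ends at a stopping time. So the unread pairs are
always independent of the past and have law $Q$.

If $Q$ is concentrated on the diagonal and $I=J$, then $A=A'$ in every trial,
and this event has probability in $(0,1)$. Hence the split terminates with
$m_1=m_2=0$ and $x_2=c=c'$. By induction $I=J$ at all levels, which proves (b).
If $Q$ has support $\R^2$, then $\Pr(A\cap A')>0$ and $\Pr(A')<1$, and every
nonempty open interval has positive mass under both marginals. So in both cases
every split terminates almost surely, with $a<x_2\le x_1<b$.

To prove (a), let $m$ be the number of failures before the second success in
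Bernoulli trials with success probability $r\in(0,1]$. Haldane's identity reads
\begin{equation}\label{eq:haldane}
\E\frac1{m+1}=\sum_{i\ge0}\frac{(i+1)r^2(1-r)^i}{i+1}=r .
\end{equation}
Consider one split, conditionally on the past, and write $J=(a',b')$. Then
\[
\Pr(A)=\frac{F((c,b))}{F(I)},\qquad \Pr(A')=\frac{F'((c',b'))}{F'(J)} .
\]
Among the trials in which $A$ occurs, $m_1$ counts the failures before the
second success, with $r=\Pr(A\cap A')/\Pr(A)$. The maximum of $m_1$ independent
draws from an atomless law leaves expected mass $1/(m_1+1)$ above it. Therefore
\eqref{eq:haldane} gives
\[
\E F((x_1,b))=F((c,b))\frac{\Pr(A\cap A')}{\Pr(A)}=F(I)\Pr(A\cap A').
\]
The complement of $A\cap A'$ is the disjoint union of $(A')^c$ and
$A'\setminus A$. So $m_2$ has the same form, with
$r=\{1-\Pr(A')\}/\{1-\Pr(A\cap A')\}$, and it is independent of $x_1$. It
follows that
\[
\E F((a,x_2))=r\,\E F((a,x_1))=F(I)\{1-\Pr(A')\}=F(I)\frac{F'((a',c'))}{F'(J)} .
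\]
Thus, in conditional expectation, the mass $F(I)$ is divided in the same
proportion as $F'(J)$. The intervals $J$ are deterministic, so induction over
the levels yields
\[
\Pr(S_0\in I)=\E F(I)=F'(J)
\]
for every pair $(I,J)$. Hence $R^{(k)}(S_0)$ and $F'$ give the same probability
to all intervals $J$ of level at most $k$. Letting $k\to\infty$ proves (a).

For (c), fix $k$. Almost surely the first $k$ levels read finitely many pairs.
Each decision compares a newly read coordinate with a number determined by
earlier pairs. The marginals have no atoms, so almost surely no comparison is an
equality. Given the earlier decisions, these numbers are continuous functions of
the earlier pairs, being built from maxima, minima and midpoints. For large $m$,
the procedure applied to $\omega_m$ therefore makes the same decisions up to
level $k$, and it completes that level with at most $n_m$ pairs. The cut points
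converge, so $R^{(k)}(\cdot\,;\omega_m)\to R^{(k)}(\cdot\,;\omega)$. By
\eqref{eq:cauchy}, the upper limit of the distance in (c) is at most $2^{1-k}$.
As $k$ was arbitrary, (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

We allow the contrast $d_n$ to vary with $n$. We write $M_n=\nrm{d_n}$ and
$G_{n,0}=\sqrt{\widehat N}(\widehat d_n-d_n)$.

\begin{lemma}[The break estimator and the contrasts]\label{lem:copies}
Suppose that \textnormal{(A1)} holds and $\sqrt nM_n\to\infty$. Then
$\sqrt nM_n|\widehat\tau_n-\tau_n|=o_p(1)$ and
\[
\big((G_{n,j})_{j\ge0},B_n^L,B_n^R\big)\cond\big((G_j)_{j\ge0},B^L,B^R\big)
\]
in the product topology. All components of the limit are independent. Each $G_j$
has the law of $G$, and $B^L,B^R$ have the law of
$u\mapsto\mathbb B(u)-u\mathbb B(1)$.
\end{lemma}

\begin{proof}
With $\phi_n(r)=r\wedge\tau_n-r\tau_n$ and
$V_n(r)=\mathbb U_n(r)-r\mathbb U_n(1)$ we have
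\begin{equation}\label{eq:cusum}
\widehat U_n(r)=\phi_n(r)d_n+n^{-1/2}V_n(r).
\end{equation}
Let $\lambda=\phi_n(\widehat\tau_n)/\phi_n(\tau_n)\in[0,1]$. Then
$1-\lambda\ge|\widehat\tau_n-\tau_n|$ and
\[
\widehat U_n(\widehat\tau_n)=\lambda\widehat U_n(\tau_n)
+n^{-1/2}\{V_n(\widehat\tau_n)-\lambda V_n(\tau_n)\}.
\]
Since $\nrm{\widehat U_n(\widehat\tau_n)}\ge\nrm{\widehat U_n(\tau_n)}$, this
gives
\[
(1-\lambda)\sqrt n\nrm{\widehat U_n(\tau_n)}
\le\nrm{V_n(\widehat\tau_n)-V_n(\tau_n)}+(1-\lambda)\nrm{V_n(\tau_n)} .
\]
Bounding the left side from below by \eqref{eq:cusum}, we obtain
\[
(1-\lambda)\big\{\sqrt nM_n\phi_n(\tau_n)-2\nrm{V_n(\tau_n)}\big\}
\le\nrm{V_n(\widehat\tau_n)-V_n(\tau_n)} .
\]
The right side is $O_p(1)$, so $\widehat\tau_n-\tau_n=o_p(1)$. By asymptotic
equicontinuity the right side is then $o_p(1)$, which proves the first claim.

It follows that
$\widetilde{\mathbb U}_n(r)=\mathbb U_n(r)+\sqrt n(r\wedge\tau_n-r\wedge\widehat\tau_n)d_n$
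converges in distribution to $\mathbb B$. Moreover
\[
\mathbb X_n(r)=\sqrt n\,\widetilde{\mathbb U}_n(r)+nr\mu_2+n(r\wedge\widehat\tau_n)d_n .
\]
The last two terms cancel in every $G_{n,j}$, $j\ge0$, and in both bridges. So
these are continuous functions of $(\widetilde{\mathbb U}_n,\widehat\tau_n)$.
Their limits are integrals of deterministic step functions against
$d\mathbb B$. The integrand of $G_0$ has unit $L^2$ norm and is constant on each
of $(0,\tau_0/2)$, $(\tau_0/2,\tau_0)$ and $(\tau_0,1)$. The integrands of
$(G_j)_{j\ge1}$, $B^L$ and $B^R$ have mean zero and are supported on the first,
second and third interval, respectively. Those of the $G_j$ are orthonormal.
Orthogonality gives independence, and Brownian scaling gives the laws.
\end{proof}

Put $E_n(u)=\{\ell\in\M:\ell(d_n)\ge M_n-u/\beta_n\}$. The nonempty compact
convex subsets of $\M$ form a compact space under the Hausdorff distance. Hence
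every subsequence has a further subsequence along which
\begin{equation}\label{eq:E}
E_n(1)\to E
\end{equation}
for some such set $E$. The set $E$ contains a functional $\pm\delta_t$, because
every $E_n(1)$ does. If $d_n\to d$, then $E\subset\partial(d)$. We always have
$\partial(d_n)\subset E_n(1)$. Consequently,
\begin{equation}\label{eq:regular}
E=\partial(d)\quad\text{and}\quad\partial(d_n)\to E
\end{equation}
hold in each of the following two cases: $d_n=a_nd$ with $a_n\to1$, or
$d_n\to d$ with $\partial(d)$ a singleton.

\begin{lemma}[Absence of bias]\label{lem:bias}
Suppose that \textnormal{(A1)}, \textnormal{(A2)} and \eqref{eq:E} hold and that
$\sqrt nM_n\to\infty$. Then $\widehat E_n\to E$ in probability, and
\[
Y_n(M_n)\le S_{n,0},\qquad Y_n(M_n)=S_{n,0}+O_p(1).
\]
If $\partial(d_n)\to E$, the remainder is $o_p(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:copies}, $e_n=2\beta_n\nrm{\widehat d_n-d_n}=o_p(1)$. On the
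event $e_n<1$,
\[
\partial(d_n)\subset E_n(1-e_n)\subset\widehat E_n\subset E_n(1+e_n).
\]
For $\ell\in E_n(1+e_n)$ and $\ell'\in\partial(d_n)$, the convex combination
$\{(1-e_n)\ell+2e_n\ell'\}/(1+e_n)$ lies in $E_n(1-e_n)$. Its distance from
$\ell$ is at most $2e_n\diam\M$. So $\widehat E_n$ is within this distance of
$E_n(1)$, which proves the first claim.

Next, by definition,
\begin{align*}
Y_n(M_n)-S_{n,0}={}&\max_{\ell\in\widehat E_n}
\big[\ell(G_{n,0})-\widehat\Pi_n(\ell)-\sqrt{\widehat N}\{M_n-\ell(d_n)\}\big]\\
&-\max_{\ell\in\widehat E_n}\big[\ell(G_{n,0})-\widehat\Pi_n(\ell)\big].
\end{align*}
The term in braces is nonnegative, and it vanishes on $\partial(d_n)$. Thus the
difference is nonpositive. On the event $e_n<1$ it is at least
\[
\max_{\ell\in\partial(d_n)}\big[\ell(G_{n,0})-\widehat\Pi_n(\ell)\big]
-\max_{\ell\in\widehat E_n}\big[\ell(G_{n,0})-\widehat\Pi_n(\ell)\big].
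\]
The function in square brackets is a tight sequence in $C(\M)$. So this lower
bound is $O_p(1)$, and it is $o_p(1)$ if both sets converge to $E$.
\end{proof}

Define $\Pi$, $\Lambda$, $\xi$, $\ell_K$, $S_0$ and $\omega=(S_j,S_j')_{j\ge1}$
by \eqref{eq:objects}--\eqref{eq:pairs}, with $E$ and $G_j$ in place of
$\widehat E_n$ and $G_{n,j}$. Here $\ell_K$ corresponds to $\widehat\ell_n$.

\begin{lemma}[Selfnormalized limit]\label{lem:limit}
In addition to the assumptions of Lemma~\ref{lem:bias}, suppose that $G$ is not
almost surely zero, and that $\sigma(\ell)>0$ if $E=\{\ell\}$. Then
$\sigma(\ell_K)>0$ almost surely. If $x_n\to x\in\overline\R$ in probability,
with $x$ deterministic, then
\[
\frac{\widehat R_n(S_{n,0}+x_n)}{\widehat D_n(\widehat\ell_n)}\cond
T^{K,x}:=\frac{R(S_0+x;\omega)}{\sigma(\ell_K)D_{\tau_0}}\quad\text{in }\overline\R,
\]
where $D_{\tau_0}$ is independent of $(S_0,\omega,\ell_K)$. Moreover
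$T^{K,0}\sim\mathcal T_{\tau_0}$ and $T^{K,\pm\infty}=\pm\infty$.
\end{lemma}

\begin{proof}
Condition on $G_1,\dots,G_{K+1}$, which determine $\Lambda$, $\xi$ and $\ell_K$.
The pairs in $\omega$ are then independent with a common law $Q$. The variable
$S_0$ is independent of them and has the first marginal of $Q$. The second
marginal is $N(0,\sigma^2(\ell_K))$.

We check that $Q$ is almost surely admissible. If $E=\{\ell\}$, then $\xi=0$ and
$\Lambda=\ell_K=\ell$. So $Q$ is a nondegenerate normal law on the diagonal.
Suppose now that $\diam E>0$. Let $e\in\Cs$ be an eigenfunction of the covariance
operator of $G$ on $L^2[0,1]$, with eigenvalue $\theta>0$. For $\ell\in\Cs^*$,
the covariance of $\ell(G)$ and $\int eG$ is $\theta\ell(e)$. Hence
$\ell(e)\ne0$ implies $\sigma(\ell)>0$. The variable $\xi(e)$ is nondegenerate
normal and independent of $\ell_K-\xi$. Therefore $\xi(e)\ne0$ and
$\ell_K(e)\ne0$ almost surely, and so $\sigma(\xi)>0$ and $\sigma(\ell_K)>0$.
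Now $S_1'=\ell_K(G_{K+3})$ has a positive density. Given $G_{K+3}$, so does
$S_1=\Lambda(G_{K+3})+\xi(G_{K+4})$. Thus $Q$ has atomless marginals and support
$\R^2$.

The maximum and minimum in \eqref{eq:objects} and the diameter are jointly
continuous in the set and in the functions involved. The same holds for the
minimizer, since it is unique on convex sets. Lemmas~\ref{lem:copies} and
\ref{lem:bias} therefore give
\[
\big(S_{n,0},\omega_n,\widehat D_n(\widehat\ell_n),x_n\big)\cond
\big(S_0,\omega,\sigma(\ell_K)D_{\tau_0},x\big).
\]
Here we used that, given all $G_j$, the processes
$\ell_K(B^L)/\sigma(\ell_K)$ and $\ell_K(B^R)/\sigma(\ell_K)$ are independent
standard Brownian bridges. Pass to an almost surely convergent Skorokhod
representation. Lemma~\ref{lem:transport}(c) and the continuity of
$R(\cdot\,;\omega)$ yield the asserted convergence. By
Lemma~\ref{lem:transport}(a), $R(S_0;\omega)/\sigma(\ell_K)$ is standard normal
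given $G_1,\dots,G_{K+1}$. It is independent of $D_{\tau_0}$, so
$T^{K,0}\sim\mathcal T_{\tau_0}$. Finally, $R$ fixes $\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:cusum},
$\widehat{\mathcal C}_n=\tau_n(1-\tau_n)M_n+O_p(n^{-1/2})$. If $\beta_nM_n\le1$,
then $T_n\equiv-\infty$ with probability tending to one. This gives
$\pi_n(0)\to0$. If $\liminf_nM_n>0$ and Lemma~\ref{lem:limit} applies, then
\eqref{eq:T} holds with probability tending to one. We also have
\begin{equation}\label{eq:shift}
Y_n(\Delta)=Y_n(M_n)+\sqrt{\widehat N}(M_n-\Delta).
\end{equation}
Whenever $\sqrt nM_n\to\infty$, the critical value converges in probability to
$q_{1-\alpha}(\tau_0)>0$. The law of $T^{K,x}$ has no atom at this point, since
$D_{\tau_0}$ has no atoms and is independent of the other terms.

\emph{Part (1).} For $d_n=d$, \eqref{eq:regular} holds, and (A3) gives the
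nondegeneracy required in Lemma~\ref{lem:limit}. By Lemma~\ref{lem:bias},
$Y_n(M)=S_{n,0}+o_p(1)$. Now use \eqref{eq:shift} and Lemma~\ref{lem:limit} with
$x=0$, $x=-\infty$ or $x=+\infty$.

\emph{Part (2).} Let $d_n$ be any sequence. It suffices to consider subsequences
along which either $\beta_nM_n\le1$ throughout, or $\beta_nM_n>1$ throughout and
\eqref{eq:E} holds. In the first case the rejection probability tends to zero.
In the second case $\sqrt nM_n\to\infty$. If $E$ is a singleton, it is
$\{\delta_t\}$ or $\{-\delta_t\}$ for some $t$, so Lemma~\ref{lem:limit}
applies. Since $\widehat R_n$ is increasing, Lemma~\ref{lem:bias} shows that,
with probability tending to one,
\[
T_n(M_n)\le\frac{\widehat R_n(S_{n,0})}{\widehat D_n(\widehat\ell_n)} .
\]
The right side converges in distribution to $\mathcal T_{\tau_0}$. Hence the
upper limit of the first supremum is at most $\alpha$. The same is true for the
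second, because $T_n(\Delta)\le T_n(M_n)$ when $M_n\le\Delta$. Part (1) gives
the matching lower bounds. If $\sqrt n(M_n-\Delta)\to\infty$, then
$Y_n(\Delta)-S_{n,0}\to\infty$ in probability, by Lemma~\ref{lem:bias} and
\eqref{eq:shift}. Lemma~\ref{lem:limit} with $x=\infty$ shows that
$\pi_n(d_n)\to1$.

\emph{Part (3).} Here \eqref{eq:regular} holds with $E=\{\ell_0\}$. So
$\Lambda=\ell_K=\ell_0$ and $\xi=0$. By the continuity noted in the proof of
Lemma~\ref{lem:limit},
\[
S_{n,0}=\ell_0(G_{n,0})+o_p(1),\qquad
\widehat D_n(\widehat\ell_n)=\widehat D_n(\ell_0)+o_p(1).
\]
The law $Q$ is concentrated on the diagonal. By
Lemma~\ref{lem:transport}(b) and (c), $\widehat R_n$ converges in probability to
the identity, uniformly on compact subsets of $\R$. Together with
Lemma~\ref{lem:bias} and \eqref{eq:shift}, this gives the expansion. The limit
of the power follows from Lemma~\ref{lem:copies}.

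\emph{Part (4).} Again \eqref{eq:regular} holds. With
$x=h\sqrt{\tau_0(1-\tau_0)}$ we obtain
\[
\pi_n(d_{n,h})\to\Pr\{T^{K,x}>q_{1-\alpha}(\tau_0)\}.
\]
To let $K\to\infty$, realize all $T^{K,x}$ on one probability space. Take
$G_1,\dots,G_K$ from one infinite sequence of copies of $G$. Take all other
copies, and $D_{\tau_0}$, independent of this sequence and the same for all $K$.
The strong law of large numbers in $C([0,1]^2)$ gives $\Pi/K\to\sigma^2$
uniformly on $\M$, almost surely. Also $\xi\to0$ in norm.

Let $E_*$ be the set of minimizers of $\sigma$ on $E=\partial(d)$, and fix
$\ell_*\in E_*$. For $f\in\Cs$, let $\ell_{K,f}$ maximize $\ell(f)-\Pi(\ell)$
over $E$. Then
\[
(\ell_K-\xi)(f)\le\Lambda(f)\le\ell_{K,f}(f),\qquad
\Pi(\ell_{K,f})\le\min_E\Pi+2\nrm f .
\]
Hence all accumulation points of $\ell_K-\xi$ and of $\ell_{K,f}$ lie in $E_*$.
By convexity of $E$ and the parallelogram law, $\sigma(\ell-\ell_*)=0$ for all
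$\ell\in E_*$. As $E_*$ is separable, almost surely $\ell(G)=\ell_*(G)$ for all
$\ell\in E_*$ simultaneously.

It follows that, almost surely, $\sigma(\ell_K)\to\sigma_*(d)$ and
$S_0\to\ell_*(G_0)$. Likewise $\omega$ converges coordinatewise to a sequence of
independent pairs on the diagonal, with marginal law $N(0,\sigma_*^2(d))$. This
law is admissible, so Lemma~\ref{lem:transport}(b) and (c) give
\[
T^{K,x}\to\frac{\ell_*(G_0)+x}{\sigma_*(d)D_{\tau_0}}\qquad\text{almost surely.}
\]
This proves part (4).
\end{proof}

\subsection{Proof of Theorem \ref{theo:imp}}

\begin{proof}
Under the contrast $d$, $\sqrt N\,\widetilde d_n$ has the law of $\sqrt Nd+G$.
It is independent of the residuals and of the overall mean, whose laws do not
depend on $d$. We use two consequences of the Cameron--Martin formula. First,
the laws of the data under $d$ and $d'$ have total variation distance at most
$\sqrt n\|d-d'\|_{\mathbb H}$. Second, they are mutually contiguous along
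sequences for which this quantity is bounded.

\emph{Part (1).} Let $\ell_*$ minimize $\sigma$ on $\partial(d)$, and put
$g=\E\{\ell_*(G)G\}/\sigma_*^2(d)\in\mathbb H$. The first-order condition for
the minimum gives $\ell(g)\ge1$ for all $\ell\in\partial(d)$. The directional
derivative of the norm at $d$ is $f\mapsto\max_{\ell\in\partial(d)}\ell(f)$. For
$h'>h$ we thus have
\[
\nrm{d_{n,h}-h'g/\sqrt n}\le\Delta+(h-h')/\sqrt n+o(n^{-1/2}).
\]
By a diagonal argument there are $h_n\to h$ such that
$d_n'=d_{n,h}-h_ng/\sqrt n$ eventually belongs to the null hypothesis. The
likelihood ratio of $d_{n,h}$ with respect to $d_n'$ is
$L_n=\exp(\gamma_nZ_n-\gamma_n^2/2)$, where
\[
Z_n=\frac{\sqrt N\,\ell_*(\widetilde d_n-d_n')}{\sigma_*(d)},\qquad
\gamma_n=\frac{h_n\sqrt{N/n}}{\sigma_*(d)},
\]
and $Z_n$ is standard normal under $d_n'$. Let $z=\Phi^{-1}(1-\alpha)$,
$\varphi_n^*=\mathbf 1\{Z_n>z\}$ and $\lambda_n=\exp(\gamma_nz-\gamma_n^2/2)$.
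Then
\[
\E_{d_n'}\big\{|\varphi_n^*-\varphi_n|\,|L_n-\lambda_n|\big\}
=\Phi(\gamma_n-z)-\E_{d_{n,h}}\varphi_n-\lambda_n(\alpha-\E_{d_n'}\varphi_n).
\]
The left side is nonnegative, which gives the bound. If the power converges to
the bound, the left side tends to zero. Since $L_n-\lambda_n$ has an atomless
limit law, $\varphi_n-\varphi_n^*\to0$ in probability under $d_n'$. By
contiguity the same holds under $d$. This is \eqref{eq:linear} with
$\ell=\ell_*$ and a bounded deterministic sequence $\kappa_n$.

\emph{Part (2).} For $m\ge1$ put
\[
\mathcal O_m=\bigcup_{n\ge m}
\Big\{d\in\mathcal S:\sup_{0\le h\le m}\E_{d_{n,h}}\varphi_n<1/m\Big\}.
\]
This set is open, by the total variation bound. We claim that its closure
contains $\mathcal N$.

Let $d\in\mathcal N$, with $\ell$ and $\kappa_n$ as in \eqref{eq:linear}, and let
$\nu$ be the probability measure representing $\ell$. Since $d$ is a tie, some
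$t_1\in\mathcal E(d)$ has $\nu(\{t_1\})<1$. Put $v(t)=(t-t_1)^2d(t)$. Then
$v\in\mathbb H$ and
\[
\ell(v)=\Delta\int(t-t_1)^2\,d\nu(t)>0 .
\]
For $L>0$ and $n\ge L^2$, the function $f_n=d-Lv/\sqrt n$ satisfies
$|f_n|\le|d|$ with equality at $t_1$. So $f_n\in\mathcal S$, and $f_n\to d$ in
$\mathbb H$. For any $h_n\in[0,m]$, the laws under
$f_n'=\{1+h_n/(\Delta\sqrt n)\}f_n$ are contiguous to those under $d$. Hence
\eqref{eq:linear} also holds under $f_n'$. Now
\[
\sqrt N\,\ell(\widetilde d_n-d)-\kappa_n
=\big\{\sqrt N\,\ell(\widetilde d_n-f_n')-\kappa_n\big\}
+\sqrt{N/n}\,\big\{h_n-L\ell(v)+o(1)\big\}.
\]
Under $f_n'$, the first term on the right is tight, and its law depends neither
on $L$ nor on $h_n$. We can therefore choose $L$ so large that
$\limsup_n\E_{f_n'}\varphi_n\le1/(2m)$ for all sequences $h_n\in[0,m]$. Then
$f_n\in\mathcal O_m$ for all large $n$, which proves the claim.

Thus $\mathcal O_m\cap\mathcal O$ is open and dense in $\mathcal O$. The space
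$\mathcal S$ is closed in $\mathbb H$ and hence complete. By Baire's theorem,
$\mathcal O\cap\bigcap_m\mathcal O_m$ is a dense $G_\delta$ subset of
$\mathcal O$. Each of its elements has the asserted subsequence. Taking $h=0$
shows that $\mathcal O$ is empty if the test is exact on $\mathcal S$.

\emph{Part (3).} Let $d\in\mathcal S$ and truncate it at $\pm(\Delta-\eta)$. As
$\eta\downarrow0$, the truncations converge to $d$ in $\mathbb H$, because the
derivative of $d$ vanishes almost everywhere on $\{|d|=\Delta\}$. Each
truncation attains its norm on an interval. Extend it by constants outside
$[0,1]$, convolve it with a smooth probability density of small support, and
rescale. This gives $f\in\mathcal S\cap C^\infty$, arbitrarily close to $d$,
with $|f|=\Delta$ on an interval. Choose $t_1\ne t_2$ in the interior of this
interval. For small $\eta'>0$ the function
\[
f(t)\{1-\eta'(t-t_1)^2(t-t_2)^2\}
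\]
lies in $\mathcal S$ and is close to $f$. Its only extrema are $t_1$ and $t_2$,
and both have nonzero curvature. This proves density.

Such a contrast satisfies the assumptions of Theorem 2.7 in \cite{bastian}, with
condition (1) there. The proof of that theorem shows that its statistic equals
\[
\frac{\sqrt n\,\ell_n(\widetilde d_n-d)}{\widetilde V_n^{1/2}}+o_p(1).
\]
Here $\widetilde V_n$ is a tight function of the residuals with a positive
limit. The deterministic functionals $\ell_n$ are bounded and converge pointwise
to a weighted average $\ell\in\partial(d)$ of the two signed point evaluations.
The limit law is continuous, so the test satisfies \eqref{eq:linear} with
$\kappa_n=q_{1-\alpha}(\tau_0)(N\widetilde V_n/n)^{1/2}$. The same is then true
of $\varphi_n$, and $\mathcal N$ is dense.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}

\begin{proof}
Since $d\ge0$, we have
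$\Psi_\beta(d)-\Delta=\beta^{-1}\log\{A(\beta)+O(e^{-\beta\Delta})\}$, where
\[
A(\beta)=\int_0^1\exp(-\beta\Delta e^{-1/u})\,du .
\]
Let $x=\log(\beta\Delta)$, and let $\zeta$ be the logarithm of a standard
exponential variable. By Fubini's theorem,
\[
A(\beta)=\int_0^1\Pr(\zeta>x-1/u)\,du=\E\frac1{\max(1,x-\zeta)} .
\]
The tails of $\zeta$ decay at least exponentially. Expanding on
$\{|\zeta|\le x/2\}$ gives, for some constants $b_1$ and $b_2$,
\[
\log A(\beta)=-\log x+b_1x^{-1}+b_2x^{-2}+O(x^{-3}).
\]
Put $w_i=a_i/c_i$, so that $\sum w_i=\sum w_i\log c_i=0$. Replacing $x$ by
$x+\log c_i$ and summing yields
\[
\mathcal L_\beta(d)-\Delta=\frac{\sum_iw_i\log^2c_i+O(x^{-1})}{2\beta x^2} .
\]
The sum equals $w_3\log c_3\,(\log c_3-\log c_2)>0$. For $\beta_n=n^{1/3}$ we
conclude that $\sqrt n\{\mathcal L_{\beta_n}(d)-\Delta\}\to\infty$.

The functional $\mathcal L_\beta$ is Lipschitz with constant $\sum|a_i|$, and
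$\nrm{\widehat d_n-d}=O_p(n^{-1/2})$ by Lemma~\ref{lem:copies}. So
$\sqrt n\{\mathcal L_{\beta_n}(\widehat d_n)-\Delta\}\to\infty$ in probability.
The selfnormalizer of \cite{bastian} is a mean square of the derivative of
$\mathcal L_{\beta_n}$, applied to the normalized bridges of the two estimated
segments. This derivative has norm at most $\sum|a_i|$, and the bridges are
tight by the proof of Lemma~\ref{lem:copies}. Hence the selfnormalizer is
$O_p(1)$, and the rejection probability tends to one.
\end{proof}

\end{document}
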